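\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\tz}{\mathbb{T}}
\newcommand{\sz}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
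\title[Bound states near conical surfaces]{Bound states near conical surfaces: optimal smoothness, sharp remainder and individual eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider three-dimensional Schr\"odinger operators whose potential is, up to decaying terms, a function of the signed distance to a conical surface. Dirichlet layers and $\delta$-interactions are included. For $C^4$ cross-sections the eigenvalues are known to accumulate at the bottom of the essential spectrum at a logarithmic rate. We prove that this law holds whenever the curvature of the cross-section is square integrable, and that for single-well potentials it fails for every other $C^1$ cross-section. We then find the exact order of the remainder, which is bounded if and only if the curvature has a certain logarithmic smoothness. Finally, we obtain the asymptotics of the individual eigenvalues from a secular equation involving a finite unitary matrix.
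\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and earlier works}
This paper deals with the bound states of a quantum particle in $\rz^3$ attracted by an infinite cone. Let $\Sigma$ be a loop on the unit sphere $\sz^2$, other than a great circle, and let $S=\rz_+\Sigma$. The attraction has been modelled by the Dirichlet Laplacian in a layer around $S$, by a $\delta$-interaction on $S$, and by a potential depending on the distance to $S$. In all three models, if $\Sigma$ is of class $C^4$, the essential spectrum is a half-line $[\varepsilon_0,\infty)$ and the number $N(E)$ of eigenvalues below $\varepsilon_0-E$ satisfies
\begin{equation}\label{known}
N(E)\simeq k_S|\ln E|\quad\text{as }E\to0^+,
\end{equation}
where $k_S>0$ depends on $S$ only and $\simeq$ means that the ratio tends to one.

For circular cones, the discrete spectrum was shown to be infinite in \cite{ET,BEL}, and the rate was found in \cite{DOBR,LOB}. General cross-sections were treated by Ourmi\`eres-Bonafos and Pankrashkin \cite{OBP} for the first two models, and by Egger, Kerner and Pankrashkin \cite{EKP} for the third. Later, Krej\v{c}i\v{r}\'{\i}k and K\v{r}\'{\i}\v{z} \cite{KK} obtained infinitely many eigenvalues for other surfaces with rotationally symmetric ends, without a rate. Some smoothness is needed, since the Fichera layer, whose cross-section has corners, has a finite discrete spectrum \cite{DLO}.

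As far as we know, \eqref{known} is the most precise result available. It leaves open how smooth $\Sigma$ has to be, how large the remainder is, and where the individual eigenvalues lie. We address these three questions.

The proofs of \eqref{known} rest on the asymptotics of Kirsch and Simon \cite{KS} for inverse-square potentials. For potentials asymptotically homogeneous of degree $-2$, Hassell and Marshall \cite{HM} improved those asymptotics to a bounded remainder. They also showed that the eigenvalues approach a geometric progression if the potential is exactly homogeneous at infinity and has one supercritical and no critical angular mode. Their results do not apply to our potentials, which do not decay, but their method is the model for Section~\ref{sec-ind}.

\subsection{Main results}
Function spaces are real. We write $a[\cdot,\cdot]$ for a bilinear form and $a[\cdot]$ for its quadratic form.

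Let $\Gamma\in C^1(\tz;\sz^2)$, $\tz=\rz/\ell\mathbb Z$, be an injective arc-length parametrization of $\Sigma$, and let $n=\Gamma\times\Gamma'$. We denote by $t(x)$ the signed distance from $x$ to $S$, positive on the side to which $n$ points. If $\Gamma\in H^2$, the geodesic curvature $\kappa\in L^2(\tz)$ is defined by
\[
n'=\kappa\Gamma',\qquad\Gamma''=-\Gamma-\kappa n .
\]
In this case let $\cK_S$ be the operator in $L^2(\tz)$ with the form
\[
\fk[f]=\int_\tz\Big(f'^2-\frac{\kappa^2}4f^2\Big)\ud s,\qquad f\in H^1(\tz).
\]
It has eigenvalues $\lambda_1<\lambda_2\le\dots$ and orthonormal eigenfunctions $\psi_j$, with $\psi_1>0$. Let $m$ be the number of negative eigenvalues; $m\ge1$ because $\fk[1]<0$. We set
\[
\nu_j=\sqrt{-\lambda_j},\qquad\nu=\diag(\nu_1,\dots,\nu_m),\qquad k_S=\frac1{2\pi}\sum_{j=1}^m\nu_j .
\]

The transverse profile consists of an open interval $I\ni0$, a function $v\in L^1_{\rm loc}(I)$ bounded from below, and a number $\alpha\ge0$. Let $Q$ be the operator in $L^2(I)$ with the form
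\[
q[\psi]=\int_I(\psi'^2+v\psi^2)\,\ud t-\alpha\psi(0)^2,\qquad\cD(q)=\Big\{\psi\in H^1_0(I):\int_Iv\psi^2<\infty\Big\}.
\]
With the convention $v=+\infty$ outside $I$, we assume that
\begin{equation}\label{gap}
\varepsilon_0:=\inf\sigma(Q)<\liminf_{|t|\to\infty}v(t).
\end{equation}
Then $\varepsilon_0$ is an isolated simple eigenvalue. Its positive normalized eigenfunction is denoted by $\phi$.

Finally, let $\Omega=\{x:t(x)\in I\}$, and let $V\in L^1_{\rm loc}(\Omega)$ be bounded from below with
\[
w(x):=V(x)-v(t(x))=o(|x|^{-2})\quad\text{as }|x|\to\infty .
\]
The surface measure of $S$ is infinitesimally form bounded with respect to the Laplacian, see \cite{BEKS}. Hence the form
\[
h[u]=\int_\Omega(|\nabla u|^2+Vu^2)\,\ud x-\alpha\int_Su^2,\qquad\cD(h)=\Big\{u\in H^1_0(\Omega):\int_\Omega Vu^2<\infty\Big\},
\]
defines a self-adjoint operator $H$ in $L^2(\Omega)$. We write $N(E)$ for the dimension of its spectral subspace for $(-\infty,\varepsilon_0-E)$. The operators of \cite{EKP} correspond to $I=\rz$, $\alpha=0$, $v$ even and $\Gamma\in C^4$. The two models of \cite{OBP} are obtained with $V=v=0$.

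\begin{theorem}\label{thm1}
{\rm(a)} If $\Gamma\in H^2$, then $\sigma_{\rm ess}(H)=[\varepsilon_0,\infty)$ and $N(E)\simeq k_S|\ln E|$ as $E\to0^+$.

{\rm(b)} If $\Gamma\notin H^2$ and $t\phi'(t)\le0$ a.e., then $N(E)/|\ln E|\to\infty$ as $E\to0^+$.
\end{theorem}

The condition on $\phi$ holds if $v$ is even and non-decreasing on $\rz_+$, in particular for symmetric layers and for $\delta$-interactions. For such profiles, $N(E)=O(|\ln E|)$ if and only if $\Gamma\in H^2$.

Any remainder estimate requires a rate for $w$. In the next two theorems we assume
\begin{equation}\label{rate}
\Gamma\in H^2\quad\text{and}\quad w(x)=O\big(|x|^{-2}\ln^{-4}|x|\big)\ \text{ as }|x|\to\infty .
\end{equation}
Let $\hat\kappa_k$ be the coefficients of $\kappa$ in the basis $\ell^{-1/2}e^{2\pi iks/\ell}$, and put
\[
R_S(E)=\sum_{k\ne0}|\hat\kappa_k|^2\,\ln\min\{|k|,E^{-1/2}\}.
\]

\begin{theorem}\label{thm2}
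Under \eqref{rate} there are $c,C>0$ such that, for $0<E<1$,
\[
c\,R_S(E)-C\le k_S|\ln E|-N(E)\le C\,R_S(E)+C .
\]
In particular, $N(E)=k_S|\ln E|+O(1)$ if and only if
\begin{equation}\label{dini}
\sum_{k\ne0}|\hat\kappa_k|^2\ln|k|<\infty .
\end{equation}
\end{theorem}

Let $\varepsilon_0-E_1\le\varepsilon_0-E_2\le\dots$ be the discrete eigenvalues of $H$, repeated according to multiplicity.

\begin{theorem}\label{thm3}
Assume \eqref{rate} and \eqref{dini}. If $0\in\sigma(\cK_S)$, assume also that $\sum_{k\ne0}|\hat\kappa_k|^2\ln^3|k|<\infty$. Then there is a symmetric unitary $m\times m$ matrix $U$ with the following property. The real roots of
\begin{equation}\label{secular}
\det\big(1-Ue^{i\xi\nu}\big)=0,
\end{equation}
each repeated $\dim\ker(1-Ue^{i\xi\nu})$ times, can be labelled as a non-decreasing sequence $(\xi_n)_{n\in\mathbb Z}$ such that
\[
E_n\simeq e^{-\xi_n}\quad\text{as }n\to\infty .
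\]
\end{theorem}

This conclusion implies a bounded remainder (Proposition~\ref{roots}), so \eqref{dini} is necessary for it. Both conditions on $\kappa$ hold if $\Gamma\in H^{2+\epsilon}$ for some $\epsilon>0$, and so for all cross-sections considered in \cite{OBP,EKP}.

For $m=1$ the roots form an arithmetic progression. For a circle of angular radius $\gamma<\pi/2$ the eigenvalues of $\cK_S$ are $k^2/\sin^2\gamma-\frac14\cot^2\gamma$, $k\in\mathbb Z$. This gives:

\begin{cor}
If $m=1$ in Theorem~\ref{thm3}, then $E_n\simeq c\,e^{-2\pi n/\nu_1}$ for some $c>0$. For the circular cone of half-aperture $\gamma$ one has $E_n\simeq c\,e^{-4\pi n\tan\gamma}$.
\end{cor}

We do not know whether the condition on $\phi$ in Theorem~\ref{thm1}(b), or the extra condition for $0\in\sigma(\cK_S)$ in Theorem~\ref{thm3}, can be dropped.

If $\kappa$ is unbounded, then $S$ has no tubular neighborhood and the coordinates of \cite{OBP,EKP} are not available. We keep the exact distance as a coordinate and regularize only the projection onto $S$. This leads to a normal form for $h$ (Proposition~\ref{normal}), on which everything except Theorem~\ref{thm1}(b) is based. The use of a smoothed curvature in the trial functions follows Krej\v{c}i\v{r}\'{\i}k and \v{S}ediv\'akov\'a \cite{KSe}, who treated thin tubes of bounded curvature.

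\section{Preparations on one-dimensional operators}\label{sec-1d}

The letters $c,C$ denote positive constants which may change from line to line. The \emph{index} of a quadratic form is the maximal dimension of a subspace on which it is negative definite. Throughout,
\[
a=h-\varepsilon_0\|\cdot\|^2,\qquad Z=\tfrac12|\ln E|,
\]
so $N(E)$ is the index of $a+E\|\cdot\|^2$. We assume $\Gamma\in H^2$ except in Section~\ref{sec-rough}.

We begin with the transverse operator. Put $\fq=q-\varepsilon_0\|\cdot\|^2$ and
\[
\|\psi\|_q^2=\int_I\big(\psi'^2+(1+|v|)\psi^2\big)\ud t,\qquad\phi_1=(t-t_0)\phi,\qquad t_0=\int_It\phi^2\,\ud t .
\]

\begin{prop}\label{transverse}
For $\psi\perp\phi$ one has $c\|\psi\|_q^2\le\fq[\psi]\le C\|\psi\|_q^2$. Moreover,
\begin{equation}\label{agmon}
\int_Ie^{c|t|}\big(\phi'^2+(1+|v|)\phi^2\big)\ud t<\infty,
\end{equation}
and $\phi_1\perp\phi$, $\ \fq[\phi_1,\psi]=-2\langle\phi',\psi\rangle$ for all $\psi\in\cD(q)$, and $\fq[\phi_1]=1$.
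\end{prop}

\begin{proof}
The first claim expresses the spectral gap above $\varepsilon_0$. For bounded Lipschitz $g$, the equation $\fq[\phi,\cdot]=0$ gives $\fq[g\phi]=\int g'^2\phi^2$. Take $g=\zeta\min\{e^{c|t|},k\}$, where the cut-off $\zeta$ equals $1$ near infinity and is supported in $\{t\ne0,\ v\ge\varepsilon_0+4c^2\}$. Letting $k\to\infty$ yields \eqref{agmon}. For compactly supported $\psi$, and then by density for all $\psi$,
\[
\fq[\phi_1,\psi]=\fq[\phi,(t-t_0)\psi]+\int_I(\phi\psi'-\phi'\psi)\,\ud t=-2\langle\phi',\psi\rangle .
\]
Finally, $-2\langle\phi',\phi_1\rangle=\int\phi^2=1$.
\end{proof}

\begin{prop}\label{pruefer}
Let $p$ be measurable with $\frac12\le p\le2$, and let $\beta$ be a monotone $C^1$ function with values in a fixed compact subset of $(0,\infty)$. The form $\int_{z_1}^{z_2}(p\,g'^2-\beta^2p^{-1}g^2)\,\ud z$, on $H^1$ or on $H^1_0$, has index
\[
\frac1\pi\int_{z_1}^{z_2}\frac\beta p\,\ud z+O(1),
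\]
uniformly in $z_1$, $z_2$ and $p$.
\end{prop}

\begin{proof}
For a solution of $-(pg')'=\beta^2g/p$, the Pr\"ufer angle defined by $\tan\vartheta=\beta g/(pg')$ satisfies $\vartheta'=\beta/p+(\beta'/2\beta)\sin2\vartheta$. The last term has a bounded integral, and Sturm's oscillation theorem applies.
\end{proof}

The smoothness of $g\in L^2(\tz)$ on the scale $e^{-z}$, $z\ge0$, will be measured by
\[
\fm_z[g]=\min_{g_1\in H^1(\tz)}\big(\|g-g_1\|^2+e^{-2z}\|g_1'\|^2\big)=\sum_k\frac{(2\pi k/\ell)^2}{(2\pi k/\ell)^2+e^{2z}}\,|\hat g_k|^2 .
\]
The minimizer is $g^{(z)}=(1-e^{-2z}\partial_s^2)^{-1}g$. Its Fourier series shows that
\begin{equation}\label{smooth}
\|g^{(z)}\|_\infty\le Ce^{z/2}\|g\|,\qquad\|g^{(z)}\|+\|\partial_zg^{(z)}\|\le C\|g\|.
\end{equation}
The function $\mu(z):=\fm_z[\kappa]+e^{-z}$ decreases to zero.

\begin{prop}\label{modulus}
For $f\in H^1(\tz)$ one has
\begin{equation}\label{mult}
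\fm_z[\kappa f]\le\|(\kappa-\kappa^{(z)})f\|^2+e^{-2z}\|(\kappa^{(z)}f)'\|^2\le C\mu(z)\|f\|_{H^1}^2 .
\end{equation}
Moreover, $\fm_z[\kappa\psi_1]\ge c\mu(z)-Ce^{-z}$ and $\int_0^Z\mu\,\ud z=R_S(E)+O(1)$.
\end{prop}

\begin{proof}
The bound \eqref{mult} follows from \eqref{smooth} and $\|f\|_\infty\le C\|f\|_{H^1}$. The same bound, with $\kappa\psi_1$ in place of $\kappa$ and $f=1/\psi_1$, gives the second claim. For the third, the integral over $(0,Z)$ of the weight of $|\hat g_k|^2$ in $\fm_z$ equals $\min\{\ln|k|,Z\}+O(1)$, uniformly in $k\ne0$.
\end{proof}

\begin{prop}\label{roots}
Let $U$ be unitary. An interval of length $L$ contains $k_SL+O(1)$ roots of \eqref{secular}, counted as in Theorem~\ref{thm3}. It contains at most $m$ roots if $L<2\pi/\nu_1$.
\end{prop}

\begin{proof}
The eigenvalues $e^{i\vartheta_j(\xi)}$ of $Ue^{i\xi\nu}$ and orthonormal eigenvectors $x_j(\xi)$ can be chosen analytic in $\xi$. Then $\vartheta_j'=\langle\nu x_j,x_j\rangle\in[\nu_m,\nu_1]$ and $\sum_j\vartheta_j'=2\pi k_S$.
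\end{proof}

\section{Preparations on the conical geometry}\label{sec-geo}

\subsection{Coordinates}
We set
\[
r=\max\big\{\sqrt{|x|^2-t^2},\,|x|/2\big\},\qquad z=\ln r,\qquad\tau=t/r,\qquad\eta=|\tau|^{3/2}.
\]
For $s\in\tz$, let $\langle\cdot\rangle$ denote the mean over $[s-\eta,s+\eta]$, and let
\[
\theta(s,\tau)=\int_{s-\eta}^{s+\eta}(1+|\kappa|)\,\ud s' .
\]
Since $\kappa\in L^2$,
\begin{equation}\label{theta}
\|\theta\|_{L^2(\tz)}\le C\eta,\qquad\|\theta\|_\infty\le C(\eta^{1/2}+\eta),\qquad|\tau|\langle|\kappa|\rangle\le C(|\tau|^{1/4}+|\tau|).
\end{equation}

\begin{prop}\label{coord}
There are $\tau_0>0$ and a function $s(x)\in\tz$, homogeneous of degree zero, with the following properties. The map $x\mapsto(r,s,t)$ is a locally bi-Lipschitz bijection from $\{|t|<\tau_0r\}\subset\rz^3$ onto $\{(r,s,t):|t|<\tau_0r\}$, and $x=r\Gamma(s)$ on $S$. In these coordinates $\ud x=Dr^2\,\ud z\,\ud s\,\ud t$ and
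\[
r^2|\nabla u|^2=(r\partial_tu+B\partial_su)^2+(\partial_zu-\tau B\partial_su)^2+D^{-2}(\partial_su)^2,
\]
where, almost everywhere,
\[
D=1+\tau\langle\kappa\rangle+O(\theta^2),\qquad B=O(\theta).
\]
\end{prop}

\begin{proof}
Let $\tau\ne0$ be small, and let $p\in\tz$ correspond to a point of $S$ nearest to $x$. Then $x=r(\Gamma(p)+\tau n(p))$, and any two such $p$ differ by at most $3|\tau|$. For a.e.\ $x$ the point $p$ is unique, $\nabla t=n(p)$ and $\nabla r=\Gamma(p)$.

We define $s(x)$ by the equation
\begin{equation}\label{defs}
x\cdot\langle\Gamma'\rangle=0,\qquad|s-p|\le4|\tau| .
\end{equation}
The $s$-derivative of $x\cdot\langle\Gamma'\rangle/r$ is $-D_0$, where
\[
D_0=(\Gamma(p)+\tau n(p))\cdot\langle\Gamma+\kappa n\rangle .
\]
By \eqref{theta}, $D_0=1+O(|\tau|^{1/4})$ for $|s-p|\le4|\tau|$. At $s=p$ one has $|x\cdot\langle\Gamma'\rangle|/r\le\eta/2+C|\tau|\eta^{1/2}=(\frac12+o(1))\eta$. So \eqref{defs} has a unique solution. It satisfies $|s-p|\le\eta$ and therefore does not depend on the choice of $p$. It is locally Lipschitz off $S$ and extends continuously to $S$ by $s=p$.

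For $|s'-s|\le\eta$ the frames $(\Gamma,\Gamma',n)$ at $p$ and at $s'$ differ by $O(\theta)$, and $2\eta\le\theta$. Hence the products $\Gamma(p)\cdot\Gamma(s')$, $\Gamma'(p)\cdot\Gamma'(s')$ and $n(p)\cdot n(s')$ equal $1+O(\theta^2)$, while
\begin{gather*}
n(p)\cdot\Gamma'(s')=O(\theta),\qquad|n(p)\cdot\Gamma(s')|+|\Gamma(p)\cdot n(s')|=O(\eta\theta),\\
\Gamma(p)\cdot\Gamma'(s')=(\Gamma(p)-\Gamma(s'))\cdot\Gamma'(s')=p-s'+O(\eta\theta^2).
\end{gather*}
Together with $\eta\langle|\kappa|\rangle\le\theta$ and \eqref{theta}, this gives $D_0=1+\tau\langle\kappa\rangle+O(\theta^2)$. Next,
\[
\eta\,x\cdot\partial_\eta\langle\Gamma'\rangle=x\cdot\Big(\frac{\Gamma'(s+\eta)+\Gamma'(s-\eta)}2-\langle\Gamma'\rangle\Big)=r\,O(|\tau|\theta),
\]
because the affine term $p-s'$ cancels. Differentiating \eqref{defs}, we find
\[
rD_0\nabla s=\langle\Gamma'\rangle+(x\cdot\partial_\eta\langle\Gamma'\rangle)\nabla\eta .
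\]
Here $\nabla\eta$ is orthogonal to $\Gamma'(p)$ and $|\nabla\eta|\le C\eta/(r|\tau|)$, so the last term is $O(\theta)$. Consequently
\[
D:=\frac1{r\nabla s\cdot\Gamma'(p)}=D_0(1+O(\theta^2)),\qquad B:=r\nabla s\cdot n(p)=O(\theta).
\]
Also $r\nabla s\cdot\Gamma(p)=-\tau B$, since $x\cdot\nabla s=0$. Expanding $\nabla u$ in the frame at $p$ gives the stated formulas.

It remains to prove bijectivity. On the ball of a fixed small radius around any $\Gamma(s_0)$, the differential of $(r,s,t)$ is a.e.\ close to a constant orthogonal matrix. So the map is bi-Lipschitz there, and its image contains a ball of fixed radius around $(1,s_0,0)$. Since $|x-r\Gamma(s)|\le C|t|$, homogeneity gives the claim for small $\tau_0$.
\end{proof}

\subsection{A normal form}
Fix a large $z_0$. Choose smooth functions $\chi_1,\chi_2$ of $t/\sqrt r$ with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ for $|t|\le\sqrt r$, and $\chi_1=0$ for $|t|\ge2\sqrt r$. Then $\Xi:=|\nabla\chi_1|^2+|\nabla\chi_2|^2\le C/r$.

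Let $u$ belong locally to $\cD(h)$ and put $u_j=\chi_ju$. For $z>z_0$ we write $u_1$ in the above coordinates, extend it by zero to all $t\in I$, and decompose it as
\[
u_1=\phi(t)f(z,s)+W(z,s,t),\qquad f=\int_I\phi\,u_1\,\ud t .
\]
An integral over $\{z>z_0\}$ has a density with respect to $\ud z$. Let $a_z[u]$ be the density of $a[u]$, and let $\fo_z[u]$ be that of $\int(|\nabla u_2|^2+(V-\varepsilon_0-\Xi)u_2^2)\,\ud x$. By \eqref{gap}, $V-\varepsilon_0-\Xi\ge c(1+|V|)$ where $\chi_2\ne0$. With norms taken in $L^2$ at fixed $z$, we define
\begin{align*}
\fe_z[u]&=\int_\tz\fq\big[rW+\tfrac12\kappa f\phi_1\big]\ud s+\|\partial_zW\|^2+\|\partial_sW\|^2+\fo_z[u]\ge0,\\
|u|_z^2&=\|\partial_zf\|^2+\|f\|^2_{H^1(\tz)}+\fe_z[u].
\end{align*}
By Proposition~\ref{transverse} and $\|\kappa f\|\le C\|f\|_{H^1}$,
\begin{equation}\label{basic}
\|f\|_\infty^2+r^2\int_\tz\|W\|_q^2\,\ud s\le C|u|_z^2 .
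\end{equation}
The density of $\|u\|^2$ lies between $\frac12r^2\|f\|^2$ and $Cr^2|u|_z^2$. We also need the function
\[
\omega(z)=e^{-z/8}+\sup_{r(x)\ge e^z}|x|^2|w(x)|,
\]
which decreases to zero and is $O(z^{-4})$ under \eqref{rate}.

\begin{prop}\label{normal}
For a.e.\ $z>z_0$,
\[
\big|a_z[u]-\|\partial_zf\|^2-\fk[f]-\fe_z[u]\big|\le C\omega(z)|u|_z^2 .
\]
\end{prop}

\begin{proof}
Put $X=|u|_z^2$. The IMS formula and Proposition~\ref{coord} give
\begin{multline*}
a_z[u]=\fo_z[u]+\iint D\Big[(r\partial_tu_1+B\partial_su_1)^2+(\partial_zu_1-\tau B\partial_su_1)^2+D^{-2}(\partial_su_1)^2\\
+r^2(v-\varepsilon_0+w-\Xi)u_1^2\Big]\ud s\,\ud t-\alpha r^2\int_\tz u_1^2\big|_{t=0}\,\ud s .
\end{multline*}
On the support of $u_1$ we have $|\tau|\le2r^{-1/2}$, hence $|D-1|\le Cr^{-1/8}$ and $\theta^2\le Cr^{-3/4}$. For all $t$ we have $\|\theta\|_{L^2(\tz)}\le C|t/r|^{3/2}$. Using the last bound for $\phi f$ and the previous one for $W$, together with \eqref{agmon} and \eqref{basic}, we get
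\begin{equation}\label{small}
r^2\iint\theta^2\big((\partial_tu_1)^2+(1+|v|)u_1^2\big)\ud s\,\ud t\le Cr^{-3/4}X .
\end{equation}
This controls the term $O(\theta^2)$ in $D$ and, by the Cauchy--Schwarz inequality, the term $2rDB\,\partial_tu_1\partial_su_1$. The term with $w$ is $O(\omega X)$. The term with $\Xi$ is $O(X/r)$, since it is supported in $|t|\ge\sqrt r$. Therefore
\begin{multline}\label{step}
a_z[u]=\fo_z[u]+\|\partial_zf\|^2+\|\partial_sf\|^2+\|\partial_zW\|^2+\|\partial_sW\|^2\\
+r^2\int_\tz\big(\fq[W]+\fq_1[u_1]\big)\ud s+O(\omega X),
\end{multline}
where, with $D_1=\tau\langle\kappa\rangle$ defined for all $t$,
\[
\fq_1[\psi]=\int_ID_1\big(\psi'^2+(v-\varepsilon_0)\psi^2\big)\ud t .
\]

We write $\fq_1[u_1]=\fq_1[W]+f\,\fq_1[\phi,\phi f+2W]$. The first term contributes $O(r^{-1/8}X)$. Indeed, $|D_1|\le Cr^{-1/8}$ for $|t|\le2\sqrt r$, while for other $t$ we have $W=-\phi f$ and $|D_1|\le C|t|$.

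For the second term, we compute
\[
r\partial_tD_1=\tfrac34\big(\kappa(s+\eta)+\kappa(s-\eta)\big)-\tfrac12\langle\kappa\rangle=\kappa+\partial_s\Theta,\qquad|\Theta|\le2\theta .
\]
The last step uses $\kappa(s+y)-\kappa(s)=\partial_s\int_s^{s+y}\kappa$. In particular, $D_1$ is locally $H^1$ in $t$ for a.e.\ $s$, and it vanishes at $t=0$. For $\psi=\phi f+2W$ the equation $\fq[\phi,D_1\psi]=0$ thus gives $\fq_1[\phi,\psi]=-\int(\partial_tD_1)\phi'\psi\,\ud t$. Since $\int\phi\phi'\,\ud t=0$, an integration by parts in $s$ yields
\[
r^2\int_\tz f\,\fq_1[\phi,\psi]\,\ud s=-2r\int_\tz\kappa f\langle\phi',W\rangle\,\ud s+r\iint\Theta\,\phi'\,\partial_s(\phi f^2+2fW)\,\ud s\,\ud t .
\]
The last term is $O(r^{-1/2}X)$. To see this, use $\|\Theta\|_{L^2}\le C|t/r|^{3/2}$ for the summands $f\partial_sf$ and $f\partial_sW$, and $\|\Theta\|_\infty\le Cr^{-3/4}(1+|t|)^{3/2}$ for $W\partial_sf$. Finally, by Proposition~\ref{transverse},
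\[
r^2\fq[W]-2r\kappa f\langle\phi',W\rangle=\fq\big[rW+\tfrac12\kappa f\phi_1\big]-\tfrac14\kappa^2f^2 .
\]
Inserting these relations into \eqref{step} completes the proof.
\end{proof}

By polarization, the corresponding bilinear estimate holds with error $C\omega|u|_z|\varphi|_z$. Furthermore, for large $z_0$,
\begin{equation}\label{garding}
|u|_z^2\le C\big(a_z[u]+C\|f\|^2\big).
\end{equation}

\subsection{Effective modes}
Let $M\ge m$ be the number of non-positive eigenvalues of $\cK_S$ and put $\Lambda=\diag(\lambda_1,\dots,\lambda_M)$. For $\rz^M$-valued functions of $z$ we write
\[
a^0_z[F,G]=F'\cdot G'+\Lambda F\cdot G,\qquad|F|_z^2=|F|^2+|F'|^2 .
\]
To $u$ we assign $\cP u=(\langle f,\psi_j\rangle)_{j\le M}$. To $F$ we assign, for $z>z_0$, the function
\[
\cJ F=\chi_1\phi(t)\Big(c_0-\frac{\kappa^{(z)}(s)}{2r}(t-c_1)\Big)\sum_{j\le M}F_j(z)\psi_j(s),
\]
where $c_0=1/\int\chi_1^2\phi^2\,\ud t$ and $c_1=c_0\int t\chi_1^2\phi^2\,\ud t$ depend on $r$. The $f$-component of $\cJ F$ is exactly $\sum F_j\psi_j$, so $\cP\cJ F=F$. Put $\sigma=\omega+\mu$.

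\begin{prop}\label{lift}
One has $|\cJ F|_z\le C|F|_z$ and
\begin{align}
\big|a_z[\cJ F,u]-a_z^0[F,\cP u]\big|&\le C\sigma^{1/2}|F|_z|u|_z,\label{J1}\\
\big|a_z[\cJ F,\cJ G]-a_z^0[F,G]\big|&\le C\sigma|F|_z|G|_z,\label{J2}\\
\Big|\langle\cJ F,u\rangle-\int_{z_0}^\infty e^{2z}F\cdot\cP u\,\ud z\Big|&\le C\|e^{7z/8}F\|_{L^2(z_0,\infty)}\|u\|.\label{J3}
\end{align}
\end{prop}

\begin{proof}
Let $f=\sum F_j\psi_j$. By \eqref{agmon}, up to errors $O(e^{-c\sqrt r})|F|_z$ in all the norms involved, $\chi_2\cJ F$ vanishes and the $W$-component of $\cJ F$ equals $-\kappa^{(z)}f\phi_1/(2r)$. Hence \eqref{smooth} and \eqref{mult} give $\fe_z[\cJ F]\le C\mu|F|_z^2$. The first three claims now follow from Proposition~\ref{normal} and the Cauchy--Schwarz inequality for $\fe_z$. For \eqref{J3}, use $|D-1|\le Cr^{-1/8}$ and $|\kappa^{(z)}|/r\le Cr^{-1/2}$.
\end{proof}

\section{Proof of Theorems \ref{thm1}(a) and \ref{thm2}: Lower bound}\label{sec-low}

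Let $F\in H^1_0(z_1,Z-C_1)$ have only its first $m$ components non-zero. By \eqref{J2} and $\|\cJ F\|\le C\|e^zF\|$,
\[
a[\cJ F]+E\|\cJ F\|^2\le\sum_{j\le m}\int\Big(pF_j'^2-\frac{\nu_j^2}pF_j^2\Big)\ud z,\qquad p=1+C(\sigma+Ee^{2z}).
\]
Here $z_1$ and $C_1$ are fixed so large that $p\le2$. The integral of $Ee^{2z}$ over $z<Z$ is bounded, so Proposition~\ref{pruefer} gives
\[
N(E)\ge k_S|\ln E|-C\int_{z_1}^Z(\omega+\mu)\,\ud z-C .
\]
The integral is $o(Z)$. Under \eqref{rate} it equals $R_S(E)+O(1)$ by Proposition~\ref{modulus}. This proves the lower bounds for $N(E)$ in both theorems.

\section{Proof of Theorems \ref{thm1}(a) and \ref{thm2}: Upper bound}\label{sec-up}

We first extract a positive contribution from $\fe_z$. Projecting on $\phi_1$ and setting $g_1=-2r\langle W,\phi_1\rangle/\|\phi_1\|^2$, we get
\[
\fe_z[u]\ge c_*\big(\|\kappa f-g_1\|^2+r^{-2}\|\partial_sg_1\|^2\big)\ge\fp_z[f]:=\frac{c_*}z\int_z^{2z}\fm_y[\kappa f]\,\ud y
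\]
for some $c_*>0$. The forms $\fp_z$ decrease in $z$. By \eqref{mult}, as forms on $H^1(\tz)$ they satisfy $\|\fp_z\|\le C\mu(z)$ and $\|\partial_z\fp_z\|\le C\mu(z)/z$.

Take $z\ge z_1$ with $z_1$ large. Let $\lambda(z)<0$ be the lowest eigenvalue of $\fk+\fp_z$, and let $\Psi$ be its normalized eigenfunction close to $\psi_1$. The function $\lambda$ is monotone and $C^1$. Perturbation theory for the simple eigenvalue $\lambda_1$ gives
\[
\|\Psi-\psi_1\|\le C\mu,\qquad\|\partial_z\Psi\|\le C\mu/z,\qquad\lambda(z)=\lambda_1+\fp_z[\psi_1]+O(\mu^2).
\]
Hence, by Proposition~\ref{modulus},
\begin{equation}\label{shift}
\sqrt{-\lambda(z)}\le\nu_1-c\mu(2z)+C\big(\mu(z)^2+e^{-z}\big).
\end{equation}

To separate the modes, we put
\[
\tilde f=f-\frac{\langle f,\psi_1\rangle}{\langle\Psi,\psi_1\rangle}\Psi,\qquad g=T_zf:=\langle f,\Psi\rangle\psi_1+\tilde f,\qquad g_j=\langle g,\psi_j\rangle .
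\]
Then $\tilde f\perp\psi_1$, and $f$ and $\tilde f$ have the same orthogonal projection $f^\perp$ on $\Psi^\perp$. Since $\lambda(z)<0$,
\[
(\fk+\fp_z)[f]=\lambda(z)g_1^2+(\fk+\fp_z)[f^\perp]\ge\lambda(z)g_1^2+(\fk+\fp_z)[\tilde f]\ge\sum_{j\ge1}\tilde\lambda_jg_j^2,
\]
where $\tilde\lambda_1=\lambda(z)$ and $\tilde\lambda_j=\lambda_j$ for $j\ge2$. From $\|f^\perp\|\le\|\tilde f\|\le\|f^\perp\|/\langle\Psi,\psi_1\rangle$ we get $\|f\|\le\|g\|\le(1+C\mu^2)\|f\|$. Also $\|\partial_zT_z\|\le C\mu/z$, and so
\[
\|\partial_zf\|^2\ge(1-C\mu^{3/2})\|\partial_zg\|^2-C\mu^{1/2}z^{-2}\|g\|^2 .
\]

Proposition~\ref{normal} implies
\[
a_z[u]\ge(1-C\omega)\big(\|\partial_zf\|^2+\fk[f]+\fp_z[f]\big)-C\omega\|f\|^2 .
\]
Thus the part of $a[u]+E\|u\|^2$ over $\{z>z_1\}$ is at least
\begin{equation}\label{modes}
\sum_{j\ge1}\int_{z_1}^\infty\Big((1-\epsilon_1)g_j'^2+\big((1-C\omega)\tilde\lambda_j-\epsilon_2+\tfrac14Ee^{2z}\big)g_j^2\Big)\ud z,
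\end{equation}
with $\epsilon_1=C(\omega+\mu^{3/2})$ and $\epsilon_2=C(\omega+\mu^{1/2}z^{-2})$. The complementary region is a bounded Lipschitz domain, on which $a$ has finite index by Rellich's theorem. So $N(E)$ is bounded by a constant plus the sum of the indices of the terms of \eqref{modes}.

All integrands in \eqref{modes} are non-negative for $z>Z+C$, so we may restrict to $(z_1,Z+C)$ and drop $E$. There are three cases.
\begin{itemize}
\item For $j>M$ the terms are non-negative if $z_1$ is large.
\item For $m<j\le M$ the index is $o(Z)$, because $\epsilon_2\to0$. Under \eqref{rate} one has $\epsilon_2=o(z^{-2})$, and for large $z_1$ Hardy's inequality shows that the index is at most one.
\item For $j\le m$ we apply Proposition~\ref{pruefer} with $\beta=(-\tilde\lambda_j)^{1/2}$ and $p=1-C(\epsilon_1+\epsilon_2)$.
\end{itemize}
In view of \eqref{shift}, the modes $j\le m$ contribute at most
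\[
k_S|\ln E|-c\int_{z_1}^Z\mu(2z)\,\ud z+C\int_{z_1}^Z(\mu^{3/2}+\omega)\,\ud z+C .
\]
This gives $N(E)\le(k_S+o(1))|\ln E|$. Now assume \eqref{rate}. Then $\omega$ is integrable and $\int_{z_1}^Z\mu(2z)\,\ud z\ge\frac12\int_0^Z\mu-C$. The integral of $\mu^{3/2}$ can be absorbed since $\mu\to0$. Hence $N(E)\le k_S|\ln E|-cR_S(E)+C$.

This proves Theorem~\ref{thm2} and the asymptotics in Theorem~\ref{thm1}(a).

\section{Proof of Theorem \ref{thm3}: Individual eigenvalues}\label{sec-ind}

We use the strategy of Hassell and Marshall \cite{HM}. Solutions at the threshold energy, obtained by an index argument, are glued to Macdonald functions. The bounded remainder then excludes any further eigenvalues. Here we have to deal with several modes, with critical modes, and with errors which are merely integrable.

Put $\gamma(z)=1$ if $M=m$ and $\gamma(z)=z$ if $M>m$. The assumptions of the theorem give
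\begin{equation}\label{int}
\int_{z_0}^\infty\gamma^2\sigma\,\ud z<\infty .
\end{equation}
We call $F$ a \emph{free solution} if $F''=\Lambda F$. Free solutions form a space of dimension $2M$ with the symplectic form $\Wr(F,G)=F'\cdot G-F\cdot G'$. Let $\cX$ be the Hilbert space of functions which belong locally to $\cD(h)$ and satisfy
\[
\|u\|_\cX^2=\int_{\{z<z_0\}}\big(|\nabla u|^2+(1+|V|)u^2\big)\ud x+\int_{z_0}^\infty|u|_z^2\,\ud z<\infty .
\]

\subsection{Solutions at the threshold}

\begin{prop}\label{zero}
There are a Lagrangian space $\cL$ of free solutions and a linear map $\cL\ni F_\infty\mapsto u$ such that $a[u,\varphi]=0$ for all $\varphi\in\cD(h)$ of bounded support, and
\[
\int_y^{y+1}|u-\cJ F_\infty|_z^2\,\ud z\to0\quad\text{as }y\to\infty .
\]
\end{prop}

\begin{proof}
Let $z_1>z_0+1$ be large and put $\cX_0=\{u\in\cX:\cP u=0\text{ for }z\ge z_1\}$. By Proposition~\ref{normal} and $\lambda_{M+1}>0$,
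\begin{equation}\label{coerc}
a[u]\ge c\|u\|_\cX^2-C\int_{\{z<z_1\}}u^2\,\ud x\quad\text{on }\cX_0,
\end{equation}
with $c$ independent of $z_1$. The last term is a compact form.

Let $\cH$ be the space of $F:[z_1,\infty)\to\rz^M$ with $\|F\|_\cH^2=\int\sigma|F|_z^2\,\ud z<\infty$. Functions of bounded support are dense in it. We extend $F$ to $z<z_1$ by $(z-z_1+1)_+F(z_1)$, and identify $(F,u_0)\in\cY:=\cH\oplus\cX_0$ with $u=\cJ F+u_0$. Every $\varphi\in\cD(h)$ of bounded support has such a representation $\varphi=\cJ G+\varphi_0$.

Subtract $a_z^0[F,G]$ from the density of $a[u,\varphi]$ for $z>z_1$, and call the resulting form $b[u,\varphi]$. By \eqref{J1} and \eqref{J2}, $b$ is a bounded symmetric form on $\cY$. More precisely, $b[u,\varphi]$ is the sum of $a[u_0,\varphi_0]$, a form of finite rank, and a form bounded by
\begin{equation}\label{bbound}
C\big(\|F\|_\cH\|G\|_\cH+\|F\|_\cH\|\varphi_0\|_\cX+\|u_0\|_\cX\|G\|_\cH\big),
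\end{equation}
where $C$ is independent of $z_1$.

Each $g\in\cH^*$ can be written as $g(G)=\int(g_0\cdot G+g_1\cdot G')\,\ud z$ with $\int\sigma^{-1}(|g_0|^2+|g_1|^2)\,\ud z=\|g\|^2$. For $e\in\rz^M$ let $F=F_{e,g}$ solve
\[
F'=P+g_1,\qquad P'=\Lambda F-g_0,\qquad F(z_1)=e,\quad P(z_1)=0 .
\]
Then $\int_{z_1}^\infty a_z^0[F,G]\,\ud z=g(G)$ for $G$ of bounded support, so $F$ determines $e$ and $g$. The fundamental matrix of the system is $O(\gamma)$, and $\gamma g_0,\gamma g_1\in L^1$ by \eqref{int}. Variation of constants therefore shows the following.
\begin{itemize}
\item $F_{e,g}\in\cH$, and the norm of $g\mapsto F_{0,g}$ tends to zero as $z_1\to\infty$.
\item There is a free solution $F_\infty$ with $\|F-F_\infty\|_{H^1(y,y+1)}\to0$ as $y\to\infty$.
\item For two pairs $(e,g)$ and $(\tilde e,\tilde g)$, integration of $(P\cdot\tilde F-F\cdot\tilde P)'$ gives $\tilde g(F)-g(\tilde F)=\Wr(F_\infty,\tilde F_\infty)$.
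\end{itemize}

Now define $T:\rz^M\oplus\cH^*\oplus\cX_0\to\cY^*$ by
\[
T(e,g,u_0)=g+b[u,\cdot],\qquad u=\cJ F_{e,g}+u_0 .
\]
Up to a compact operator and an operator of small norm, its restriction to $e=0$ is block triangular. The diagonal blocks are the identity of $\cH^*$ and the coercive form furnished by \eqref{coerc}. By \eqref{coerc} and \eqref{bbound}, the inverse of this triangular operator is bounded uniformly in $z_1$. So for large $z_1$ the operator $T$ is Fredholm of index $M$.

We identify a triple with its function $u$. Elements of $\ker T$ satisfy $a[u,\varphi]=0$ for $\varphi$ of bounded support. By the symmetry of $b$,
\[
(T\tilde u)(u)-(Tu)(\tilde u)=\Wr(F_\infty,\tilde F_\infty).
\]
Hence $\cL:=\{F_\infty:u\in\ker T\}$ is isotropic. The same identity shows that every $u\in\ker T$ with $F_\infty=0$ annihilates the range of $T$. Such $u$ therefore form a space of dimension at most $\dim\ker T-M$. Thus $\dim\cL\ge M$, and $\cL$ is Lagrangian. A linear right inverse of $u\mapsto F_\infty$ is the required map.
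\end{proof}

\subsection{The secular equation}
A free solution has an oscillating part $F^-$, formed by its first $m$ components, and an affine part $A_0+A_1z$. Let
\[
\cL^-=\{F^-:F\in\cL,\ A_1=0\}.
\]
This is a symplectic reduction of $\cL$, so it is Lagrangian in the space of oscillating solutions.

Let $\mathcal B$ be the space of slopes $A_1$ occurring in $\cL$. A constant $A_0\perp\mathcal B$ is $\Wr$-orthogonal to $\cL$ and hence belongs to $\cL$. So every $F^-\in\cL^-$ is the oscillating part of some $F^{(1)}\in\cL$ whose affine part is a constant $A_0\in\mathcal B$. Choose $F^{(2)}\in\cL$ with slope $A_0$. Both choices can be made linear in $F^-$. For $F^-$ in a bounded set, the element $F_\infty=F^{(1)}-F^{(2)}/Z$ of $\cL$ satisfies
\begin{equation}\label{critical}
|F_\infty-(F^-,0)|_z\le C(1+Z-z)/Z,\qquad z_0\le z\le Z .
\end{equation}

Write oscillating solutions as $F_j^-=\nu_j^{-1/2}\operatorname{Re}(d_je^{i\nu_jz})$ with $d\in\mathbb C^m$. Then $\Wr$ becomes the imaginary part of the scalar product. Hence $\cL^-=U_0\rz^m=\{d:d=U_0U_0^T\bar d\}$ for some unitary $U_0$.

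A suitable multiple $k_j(z)$ of the Macdonald function $K_{i\nu_j}(e^z)$ solves $-k_j''-\nu_j^2k_j+e^{2z}k_j=0$, decays superexponentially at $+\infty$, and satisfies
\[
k_j(z)=\nu_j^{-1/2}\cos(\nu_jz-\beta_j)+O(e^{2z})\quad\text{as }z\to-\infty .
\]
The last relation may be differentiated. With $\beta=\diag(\beta_j)$ we define
\[
U=e^{i\beta}U_0U_0^Te^{i\beta}.
\]

For $\xi\in\rz$ and $e\in\rz^m$, put $E=e^{-\xi}$, $Z=\xi/2$ and $\Phi(z)=(e_jk_j(z-Z))_{j\le m}$, completed by zeros to a vector in $\rz^M$. Then
\begin{equation}\label{model}
-\Phi''+\Lambda\Phi=-Ee^{2z}\Phi .
\end{equation}
As $z\to-\infty$, $\Phi$ approaches the oscillating solution $\Phi^-$ with $d=e^{-i(Z\nu+\beta)}e$. This solution lies in $\cL^-$ if and only if $e=e^{iZ\nu}Ue^{iZ\nu}e$. The eigenspaces of a symmetric unitary matrix are invariant under complex conjugation. So the admissible $e$ form a real space of dimension $\dim\ker(1-Ue^{i\xi\nu})$.

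Admissible functions $\Phi$ with different $\xi$ are orthogonal in $L^2(\rz,e^{2z}\ud z)$, by \eqref{model} and the isotropy of $\cL^-$. We can thus attach to the roots of \eqref{secular}, counted with multiplicity, an orthogonal family of functions $\Phi$ with $\int e^{2z}|\Phi|^2\,\ud z=e^{2Z}$. Their vectors $e$ are bounded.

\subsection{Approximate eigenfunctions}
Let $\xi$ be a large root and $\Phi$ one of its functions. Let $u$ be the solution of Proposition~\ref{zero} for the $F_\infty$ of \eqref{critical} with $F^-=\Phi^-$. Fix $L>5$ and put $Y=Z-L$. Below, $o(1)$ refers to $\xi\to\infty$ with $L$ fixed, and $C$ does not depend on $L$. By construction, $\int_y^{y+1}|u|_z^2\,\ud z\le C$ for $z_0\le y\le Z$, and
\begin{equation}\label{match}
\Big(\int_{Y-2}^{Y+1}|u-\cJ\Phi|_z^2\,\ud z\Big)^{1/2}\le Ce^{-2L}+o(1).
\end{equation}
Take a smooth $\zeta:\rz\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set
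\[
u_\xi=\zeta(z-Y)\,u+\big(1-\zeta(z-Y)\big)\cJ\Phi\in\cD(h).
\]
If $\cJ\Phi$ is extended by zero to $z<z_0$, then
\begin{equation}\label{close}
\|u_\xi-\cJ\Phi\|\le Ce^{-L}e^Z .
\end{equation}

Let $A=H-\varepsilon_0$, $\varphi\in\cD(H)$ and $\varphi_1=(1-\zeta(z-Y+2))\varphi$. On the support of $\varphi-\varphi_1$ we have $u_\xi=u$, so $a[u_\xi,\varphi]=a[u_\xi,\varphi_1]$. By \eqref{match}, \eqref{J1}, \eqref{int} and \eqref{model},
\[
\Big|a[u_\xi,\varphi]+E\int e^{2z}\Phi\cdot\cP\varphi_1\,\ud z\Big|\le\big(Ce^{-2L}+o(1)\big)\|\varphi_1\|_\cX .
\]
By \eqref{J3} and \eqref{close},
\[
\Big|\langle u_\xi,\varphi\rangle-\int e^{2z}\Phi\cdot\cP\varphi_1\,\ud z\Big|\le\big(Ce^{-L}+o(1)\big)e^Z\|\varphi\| .
\]
Moreover, \eqref{garding} and the IMS formula give
\[
\|\varphi_1\|_\cX^2\le C\big(\|A\varphi\|\,\|\varphi\|+e^{-2Y}\|\varphi\|^2\big)\le Ce^{2L}e^{2Z}\big\|(|A|+E)\varphi\big\|^2 .
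\]
Combining these three bounds, we obtain
\[
\big|\langle u_\xi,(A+E)\varphi\rangle\big|\le\big(Ce^{-L}+o(1)\big)e^Z\big\|(|A|+E)\varphi\big\| .
\]
We now let $L$ tend to infinity sufficiently slowly with $\xi$. Then
\[
\big\|(A+E)(|A|+E)^{-1}e^{-Z}u_\xi\big\|\to0 .
\]
By the spectral theorem, for each $\epsilon>0$ the distance from $e^{-Z}u_\xi$ to the spectral subspace of $A$ for $[-e^{-\xi+\epsilon},-e^{-\xi-\epsilon}]$ tends to zero. By \eqref{J3} and \eqref{close}, the functions $e^{-Z}u_\xi$ are asymptotically orthonormal.

\subsection{Counting}
Let $0<\epsilon<\pi/(m\nu_1)$. We call a connected component of $\bigcup_n[\xi_n-\epsilon,\xi_n+\epsilon]$ a cluster. By Proposition~\ref{roots}, a cluster contains at most $m$ roots and has length at most $2m\epsilon$. The approximate eigenfunctions show that every sufficiently distant cluster contains at least as many numbers $-\ln E_n$ as roots.

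On the other hand, the counting functions of $(-\ln E_n)$ and of the positive roots differ by $O(1)$, by Theorem~\ref{thm2} and Proposition~\ref{roots}. So only finitely many clusters contain an excess, and only finitely many $-\ln E_n$ lie outside the clusters. Hence there is an integer $n_0$ with
\[
|\ln E_n+\xi_{n+n_0}|\le2m\epsilon\quad\text{for large }n .
\]
Here $n_0$ is the difference of the two counting functions at any distant point outside the clusters. It does not change when $\epsilon$ decreases. Relabelling the roots completes the proof of Theorem~\ref{thm3}.

\section{Proof of Theorem \ref{thm1}(b): Rough cross-sections}\label{sec-rough}

In this section $\Gamma$ is only $C^1$, and we write $x=ry$ with $r=|x|=e^z$ and $y\in\sz^2$. Let $\vartheta(y)$ be the signed spherical distance to $\Sigma$, so that $t=r\sin\vartheta$ near $S$.

The gradient $\nabla\vartheta$ is a.e.\ a unit vector, and it tends to $n(s)$ as $y\to\Gamma(s)$. In a $C^1$ chart flattening $\Sigma$, the level curves $\Sigma_\vartheta$ are therefore Lipschitz graphs whose slopes tend uniformly to zero as $\vartheta\to0$. We orient them by $\nabla^\perp\vartheta$, where $\perp$ is the rotation by $\pi/2$.

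On a thin neighborhood $O$ of $\Sigma$, choose a smooth unit vector field $e_1$ such that
\[
\nabla\vartheta=e_1\cos\beta+e_1^\perp\sin\beta\quad\text{with }|\beta|<\pi/4 .
\]
Let $\varpi(X)=\langle\nabla_Xe_1,e_1^\perp\rangle$ be the connection form, and put
\[
\fc_\vartheta(g)=\int_{\Sigma_\vartheta}(g\,\varpi-\beta\,\ud g).
\]
For $g\in C^1(\sz^2)$ we have $\fc_\vartheta(g)\to\fc_0(g)$ as $\vartheta\to0$, and $\fc_\vartheta(1)=\fc_0(1)+O(\vartheta)$ by Stokes' theorem.

The functional $\fc_0$ is the curvature of $\Sigma$ as a distribution. If it were bounded in the norm of $L^2(\Sigma)$, then $\beta\circ\Gamma$, $n$ and $\Gamma'$ would be in $H^1$. Since $\Gamma\notin H^2$, it follows that
\begin{equation}\label{unbounded}
\inf_{g\in C^1(\sz^2)}\Big(\tfrac14\|g\|^2_{L^2(\Sigma)}-\tfrac12\fc_0(g)\Big)=-\infty .
\end{equation}

The next statement says that the cut locus acts with a definite sign. It is a weighted version of Hartman's bound on the length of parallel curves \cite{Ha}. The vector field in the proof is an entropy for the eikonal equation in the sense of \cite{DKMO}.

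\begin{prop}\label{entropy}
If $Y\in W^{1,1}(\sz^2)$ has compact support in $O\setminus\Sigma$ and $\vartheta Y\le0$, then
\[
\int_{\sz^2}\nabla\vartheta\cdot\nabla Y\,\ud y\le-\int\fc_\vartheta(Y)\,\ud\vartheta .
\]
\end{prop}

\begin{proof}
By the coarea formula, it suffices to prove the distributional inequality
\begin{equation}\label{ent}
\dive(\nabla\vartheta-\beta\nabla^\perp\vartheta)\le\varpi(\nabla^\perp\vartheta)\quad\text{in }O\cap\{\vartheta>0\},
\end{equation}
and the reverse inequality for $\vartheta<0$. The latter follows from the former on replacing $(\vartheta,e_1)$ by $(-\vartheta,-e_1)$.

Let $d_k$ be the distance to a finite subset of $\Sigma$, where these subsets increase and become dense. On a compact subset of $O\cap\{\vartheta>0\}$ we have $\nabla d_k\to\nabla\vartheta$ a.e. For large $k$, the angle $\beta_k$ from $e_1$ to $\nabla d_k$ lies in $(-\pi/2,\pi/2)$ there.

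Inside each Voronoi cell, $\Delta d_k=\nabla^\perp d_k\cdot\nabla\beta_k+\varpi(\nabla^\perp d_k)$. So \eqref{ent} holds there for $d_k$ with equality. Along an edge, the two gradients are mirror images of each other, point towards the edge, and enclose an angle $2\delta<\pi$. The normal component of $\nabla d_k-\beta_k\nabla^\perp d_k$ thus jumps by $-2(\sin\delta-\delta\cos\delta)\le0$. Hence \eqref{ent} holds for $d_k$, and it passes to the limit by dominated convergence.
\end{proof}

Fix $g\in C^1(\sz^2)$ and put $G=\chi(\vartheta)(1-\vartheta g/2)$. The cut-off $\chi$ equals $1$ near $0$ and has such a small support that $\operatorname{supp}G\subset O$ and $0\le G\le2$. For $F\in C_c^\infty(z_1,\infty)$ we consider
\[
u=\phi(t)\Psi,\qquad\Psi=F(z)G(y).
\]
Let $\rho=\phi^2$, extended by zero outside $I$. Away from $0$, the function $\rho'$ is absolutely continuous, with $\rho''=2\phi'^2+2(v-\varepsilon_0)\phi^2$ on $I$. At $0$ it jumps by $-2\alpha\rho(0)$. For $t\ne0$ we have
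\[
|\nabla u|^2+(v-\varepsilon_0)u^2=\rho|\nabla\Psi|^2+\tfrac12\nabla t\cdot\nabla(\rho'\Psi^2).
\]
Put $\zeta_\epsilon=\min\{1,(|t|/\epsilon-1)_+\}$. As $\epsilon\to0$, the derivative of $\zeta_\epsilon$ and the jump of $\rho'$ produce the surface term of $h$. Hence
\[
a[u]=\int\rho\big(|\nabla\Psi|^2+w\Psi^2\big)\ud x+\frac12\lim_{\epsilon\to0}\int\nabla t\cdot\nabla Y_\epsilon\,\ud x,\qquad Y_\epsilon=\zeta_\epsilon\rho'\Psi^2 .
\]
In polar coordinates, after an integration by parts in $r$,
\[
\int\nabla t\cdot\nabla Y_\epsilon\,\ud x=\int r^2\,\ud z\int_{\sz^2}\big(\nabla\vartheta\cdot\nabla(Y_\epsilon\cos\vartheta)-Y_\epsilon\sin\vartheta\big)\ud y .
\]
The assumption $t\phi'\le0$ gives $\vartheta Y_\epsilon\le0$, so Proposition~\ref{entropy} applies. We obtain $a[u]\le\int(p_1F'^2+p_2F^2)\,\ud z$, where, with $\rho$ and $\rho'$ evaluated at $r\sin\vartheta$,
\begin{align*}
p_1&=r\int_{\sz^2}\rho\,G^2\,\ud y,\\
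p_2&=r\int_{\sz^2}\rho\big(|\nabla G|^2+r^2wG^2\big)\ud y-\frac{r^2}2\int_{\sz^2}\rho'G^2\sin\vartheta\,\ud y-\frac{r^2}2\int\rho'\,\fc_\vartheta(G^2)\cos\vartheta\,\ud\vartheta .
\end{align*}

Let $r\to\infty$ and use \eqref{agmon}. Then $p_1\to\ell$, and the first term of $p_2$ tends to $\frac14\|g\|^2_{L^2(\Sigma)}$. The second term is bounded independently of $g$. For the third term we have
\[
\fc_\vartheta(G^2)=\fc_0(1)+O(\vartheta)-\vartheta\,\fc_0(g)+o(\vartheta),
\]
where $O(\vartheta)$ does not depend on $g$. Substituting $t=r\sin\vartheta$ and using $\int\rho'\,\ud t=0$ and $\int t\rho'\,\ud t=-1$, we arrive at
\[
\limsup_{r\to\infty}p_2\le C+\tfrac14\|g\|^2_{L^2(\Sigma)}-\tfrac12\fc_0(g),
\]
with $C$ independent of $g$. Also $\|u\|^2\le C\int e^{2z}F^2\,\ud z$.

Given $K>0$, by \eqref{unbounded} we can thus choose $g$ and $z_1$ such that
\[
a[u]+E\|u\|^2\le(\ell+1)\int(F'^2-K^2F^2)\,\ud z\quad\text{for all }F\in C_c^\infty(z_1,Z).
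\]
Hence $\liminf_{E\to0^+}N(E)/|\ln E|\ge K/(2\pi)$. As $K$ is arbitrary, Theorem~\ref{thm1}(b) follows.

\section{On the essential spectrum}

We return to $\Gamma\in H^2$ and complete the proof of Theorem~\ref{thm1}(a). By Section~\ref{sec-up}, $N(E)$ is finite for small $E>0$. So $\sigma_{\rm ess}(H)\subset[\varepsilon_0,\infty)$.

Conversely, let $k\ge0$ and $0\ne\zeta\in C_c^\infty(1,2)$. For large $R$, let $F$ have first component $\zeta(r/R)\cos(kr)$, where $r=e^z$, and all other components zero. Then $|F|_z\le CR$, and $\|\cJ F\|\ge cR$ by \eqref{J3}. A direct computation gives
\[
-F''+\Lambda F-k^2e^{2z}F=O(R).
\]
Let $\|\cdot\|_h$ be the form norm of $h$. By \eqref{garding}, $\int_{z_0}^\infty|\varphi|_z^2\,\ud z\le C\|\varphi\|_h^2$. Hence \eqref{J1} and \eqref{J3} yield
\[
\big|a[\cJ F,\varphi]-k^2\langle\cJ F,\varphi\rangle\big|\le o(R)\|\varphi\|_h\quad\text{as }R\to\infty,
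\]
uniformly in $\varphi\in\cD(h)$. Taking $\varphi=(H-\varepsilon_0-k^2)^{-1}\cJ F$ shows that $\varepsilon_0+k^2$ cannot belong to the resolvent set. Thus $[\varepsilon_0,\infty)\subset\sigma(H)$, and therefore $\sigma_{\rm ess}(H)=[\varepsilon_0,\infty)$.

\end{document}
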